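# A short proof of the energy–momentum stability theorem for relative equilibria with arbitrary isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montaldi and Rodríguez-Olmos proved that a Hamiltonian relative equilibrium with momentum $\mu$ is stable modulo $G_\mu$ if the Lie algebra of the symmetry group has a $G_\mu$-invariant inner product and some augmented Hamiltonian has a definite Hessian on the symplectic normal space. We prove this in less than a page, from Taylor's formula, the openness of submersions and the local existence of flows. The proof uses no normal form, slice theorem, orbit space or Morse lemma. It also shows that the action need not be proper, and it gives global existence of nearby solutions.

## 1. The theorem

Manifolds are finite-dimensional and Hausdorff. Let a Lie group $G$, with Lie algebra $\mathfrak g$, act smoothly and symplectically on $(P,\omega)$. Write $\eta_P$ for the vector field generated by $\eta\in\mathfrak g$. Let $J:P\to\mathfrak g^*$ be a momentum map, so that $\iota_{\eta_P}\omega=d\langle J,\eta\rangle$. We assume that $J$ is equivariant for the coadjoint action, or for an affine modification of it,
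$$g\cdot\nu=\mathrm{Ad}^*_{g^{-1}}\nu+\theta(g).$$

Let $h$ be a smooth $G$-invariant function, and define $X_h$ by $\iota_{X_h}\omega=dh$. The local flow $\phi_t$ of $X_h$ commutes with $G$ and preserves $h$. It also preserves $J$, because $d\langle J,\eta\rangle(X_h)=-dh(\eta_P)=0$.

A point $z$ is a *relative equilibrium with velocity* $\xi\in\mathfrak g$ if $X_h(z)=\xi_P(z)$. Equivalently, $z$ is a critical point of
$$h_\xi=h-\langle J,\xi\rangle .$$
If the stabilizer $G_z$ has positive dimension, the velocity is not unique.

Put $\mu=J(z)$. Let $K=G_\mu$ be its stabilizer, with Lie algebra $\mathfrak k$, and write $\mathfrak k\cdot x=\{\eta_P(x):\eta\in\mathfrak k\}$. Since $J$ is constant on $K\cdot z$, we have $\mathfrak k\cdot z\subset\ker d_zJ$.

**Theorem 1.** *Let $z$ be a relative equilibrium, and suppose that*

* *(a) $\mathfrak g$ has an $\mathrm{Ad}(K)$-invariant inner product;*
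* *(b) for some velocity $\xi$ of $z$, the Hessian $d_z^2h_\xi$ is definite on some linear complement $N$ of $\mathfrak k\cdot z$ in $\ker d_zJ$.*

*Then every $K$-invariant neighbourhood $U$ of $z$ contains a $K$-invariant open neighbourhood $O$ of $z$ such that every solution starting in $O$ exists and stays in $O$ for all $t\in\mathbb R$. In particular, $z$ is nonlinearly stable modulo $G_\mu$.*

This contains the stability theorem of Montaldi and Rodríguez-Olmos [7, Theorem 3.6] at full strength. The isotropy is arbitrary, $G_\mu$ may be noncompact, any velocity may be used, and a cocycle $\theta$ is allowed. Their statement also assumes that the action is proper and that $N$ is $G_z$-invariant. We need neither assumption. The persistence and bifurcation results of [7] are separate statements and are not treated here.

## 2. Previous proofs and what is new

Patrick [9] proved the criterion for discrete isotropy. Lerman and Singer [2] and Ortega and Ratiu [8] allowed continuous isotropy, using a velocity orthogonal to the isotropy algebra. The closest later proofs are listed below. All of them assume a proper action.

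| Source | Further restriction | Tools |
|---|---|---|
| Matsui [3] | $G_z$ fixes $\xi$ | Slice theorem, Patrick's velocity map, a large penalty term, Morse lemma, an estimate along trajectories |
| Patrick, Roberts and Wulff [10] | Free action | Topological stability in the orbit space, then a separate theorem passing from $G$-stability to $G_\mu$-stability |
| Montaldi and Rodríguez-Olmos [6] | $G_\mu$ compact | Symplectic cross-section, Marle–Guillemin–Sternberg normal form, Morse lemma, stability results of [4] and [2] |
| Montaldi and Rodríguez-Olmos [7] | None | The same normal form, bundle equations, Morse lemma |
| Klajbor-Goderich [1] | None | Isomorphic vector fields, a slice stability criterion, the same normal form |

The simplest earlier proof I know is Matsui's. His restriction on $\xi$ can be removed by a further step, averaging $\xi$ over the compact group $G_z$, so his proof is the right one to compare with.

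The difficulty in that proof is that $h_\xi$ is conserved but in general not $K$-invariant. Following Patrick, Matsui builds an equivariant tube around $K\cdot z$ and lets $\xi$ vary over it. The resulting function is invariant but no longer conserved. He then adds a large multiple of $\|J-\mu\|^2$ to make the transverse Hessian definite, applies the Morse lemma, and bounds the function along trajectories.

The proof below removes all of these steps by two observations.

1. **The Lyapunov function need not involve $\xi$.** The function $(h-h(z))^2+\|J-\mu\|^2$ is globally defined, conserved and $K$-invariant. Its Hessian is degenerate, but only its zero set matters, and $h_\xi$ is constant on that set.
2. **Any small transversal disc can replace the slice.** The disc need not be $G_z$-invariant, and orbits may meet it many times. We need only that its $K$-saturation is open. A uniform time step then gives confinement and global existence together, without properness.

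Several ingredients are old. Summing the squares of first integrals is a classical device for ordinary equilibria, associated with Pozharitskii [11]. The term $\|J-\mu\|^2$ appears in Patrick's method [9]. Deducing stability from isolation in a level set goes back to Dirichlet, and was developed for relative equilibria by Montaldi [4] and in [10]. A version of Step 1 below appears in the proof of Corollary 4.13 of the arXiv version of [10]. Related extremal arguments give persistence in [5].

What is new, to my knowledge, is the resulting direct proof of the full theorem and the removal of the properness assumption.

## 3. Proof of Theorem 1

Give $\mathfrak g^*$ the norm dual to the inner product in (a), and set
$$F(x)=\bigl(h(x)-h(z)\bigr)^2+\|J(x)-\mu\|^2 .$$
This function is continuous and conserved. It is $K$-invariant because
$$J(k\cdot x)-\mu=k\cdot J(x)-k\cdot\mu=\mathrm{Ad}^*_{k^{-1}}\bigl(J(x)-\mu\bigr)\qquad(k\in K).$$

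Extend $N$ to a linear complement $E$ of $\mathfrak k\cdot z$ in $T_zP$. Then $E\cap\ker d_zJ=N$. Identify a neighbourhood of $z$ in $P$ with a neighbourhood of $0$ in $T_zP$, by any chart that sends $z$ to $0$ and has the identity as its differential there. Fix a Euclidean norm $|\cdot|$ on $T_zP$.

**Step 1. The origin is an isolated zero of $F|_E$.**

Suppose not. Then there are points $x_n\in E\setminus\{0\}$ with $x_n\to0$ and $F(x_n)=0$. After passing to a subsequence, $x_n/|x_n|$ converges to a unit vector $v\in E$.

Since $F(x_n)=0$, we have $J(x_n)=J(0)$ and $h_\xi(x_n)=h_\xi(0)$. As $d_zh_\xi=0$, Taylor's formula gives
$$d_zJ(v)=\lim_{n\to\infty}\frac{J(x_n)-J(0)}{|x_n|}=0,\qquad
\tfrac12\,d_z^2h_\xi(v,v)=\lim_{n\to\infty}\frac{h_\xi(x_n)-h_\xi(0)}{|x_n|^2}=0 .$$
The first equation puts $v$ in $N$. The second then contradicts (b).

**Step 2. Construction of $O$.**

Let $B=\{x\in E:|x|<r\}$ and $S=\{x\in E:|x|=r\}$. Take $r>0$ so small that

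* $B\cup S$ lies in the chart and in $U$;
* $F>0$ on $S$, which is possible by Step 1;
* $\mathfrak k\cdot x+E=T_xP$ for all $x\in B$, which is possible because this is an open condition that holds at $0$.

By the last condition, the map $K\times B\to P$, $(k,x)\mapsto k\cdot x$, is a submersion at each point $(e,x)$. By equivariance it is a submersion everywhere. Its image $K\cdot B$ is therefore open.

Since $S$ is compact, we can choose $c>0$ with $F>c$ on $S$. Put
$$O=\{x\in K\cdot B: F(x)<c\},\qquad C=\{x\in B\cup S: F(x)\le c\}.$$
Then $O$ is a $K$-invariant open neighbourhood of $z$ contained in $U$. The set $C$ is compact and misses $S$, so $C\subset B$. Since $F$ is $K$-invariant, $O\subset K\cdot C$.

**Step 3. Solutions stay in $O$.**

The flow is continuous on an open subset of $\mathbb R\times P$ containing $\{0\}\times P$, and the compact set $C$ lies in the open set $K\cdot B$. So there is $\tau>0$ such that $\phi_t(y)$ is defined and lies in $K\cdot B$ whenever $y\in C$ and $|t|\le\tau$.

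Let $x\in O$, and write $x=k\cdot y$ with $k\in K$ and $y\in C$. For $|t|\le\tau$, the point $\phi_t(x)=k\cdot\phi_t(y)$ is defined and lies in $K\cdot B$. Also $F(\phi_t(x))=F(x)<c$. Hence $\phi_t(x)\in O$.

Since $\tau$ does not depend on $x\in O$, iteration shows that $\phi_t(x)$ is defined and lies in $O$ for all $t\in\mathbb R$. ∎

## 4. Complements

The proof of Theorem 1 is complete. This section records what else the argument gives and shows that hypothesis (a) is needed.

### A more general statement

The symplectic form served only to supply an equivariant flow with conserved quantities. Moreover, Step 1 finds $v$ before it needs $\xi$, so the velocity may depend on $v$.

**Theorem 2.** *Let a Lie group $K$ act smoothly on a manifold $M$, preserving a smooth vector field $X$. Let $\Phi:M\to V$ be a $C^2$ first integral of $X$ with values in a finite-dimensional normed space. Assume that $\Phi(z)=0$ and that $\|\Phi\|$ is $K$-invariant. Let $N$ be a complement of $\mathfrak k\cdot z$ in $\ker d_z\Phi$. Suppose that for each nonzero $v\in N$ there is $\lambda\in V^*$ with*
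$$d_z(\lambda\circ\Phi)=0\qquad\text{and}\qquad d_z^2(\lambda\circ\Phi)(v,v)\neq0 .$$
*Then every $K$-invariant neighbourhood of $z$ contains a $K$-invariant open neighbourhood $O$ of $z$ such that every solution starting in $O$ exists and stays in $O$ for all time.*

*Proof.* The map $\Phi$ vanishes on $K\cdot z$, so $\mathfrak k\cdot z\subset\ker d_z\Phi$ and the statement makes sense. Put $F=\|\Phi\|^2$, and choose $E$ and a chart as before.

In Step 1 we now have $\Phi(x_n)=0$. The first-order Taylor formula gives $v\in E\cap\ker d_z\Phi=N$. Choose $\lambda$ for this $v$. The second-order formula for $\lambda\circ\Phi$ gives $d_z^2(\lambda\circ\Phi)(v,v)=0$, a contradiction. Steps 2 and 3 are unchanged. ∎

On a Poisson manifold with $G_\mu$-invariant conserved quantities $\mathcal C$, one can take
$$\Phi=\bigl(h-h(z),\ J-\mu,\ \mathcal C-\mathcal C(z)\bigr).$$
This gives the energy–momentum–Casimir theorem [3, Theorem 2], without properness and without the condition that $G_z$ fix $\xi$.

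In the setting of Theorem 1, take $\Phi=(h-h(z),J-\mu)$. At a relative equilibrium $\ker d_z\Phi=\ker d_zJ$, so Theorem 2 allows (b) to be replaced by the following condition.

* *(b′) For each nonzero $v\in N$, there is a velocity $\xi$ of $z$ with $d_z^2h_\xi(v,v)\ne0$.*

This is strictly weaker than (b). Let $\mathrm{SU}(2)$ act on $\mathbb C^2$, with $h(x)=|x|^4$ and $z=0$. Every $\xi$ is a velocity, $N=\mathbb C^2$, and the Hessians $d_z^2h_\xi$ are exactly the traceless Hermitian forms. None of them is definite, but they have no common zero other than $0$.

### Hypothesis (a) cannot be omitted

Consider a free particle in the plane, with $h=\frac12|p|^2$ on $T^*\mathbb R^2$ and $G=\mathrm{SE}(2)$. The momentum map is $J=(q_1p_2-q_2p_1,\,p_1,\,p_2)$.

The point $z$ given by $q=0$, $p=(1,0)$ is a relative equilibrium, and $K$ is the group of translations along the $q_1$-axis. Here $\ker d_zJ=\mathbb R\,\partial_{q_1}=\mathfrak k\cdot z$, so $N=0$ and (b) holds vacuously. For every $\varepsilon\neq0$, however, the solution starting at $q=0$, $p=(1,\varepsilon)$ leaves the $K$-invariant neighbourhood $\{|q_2|<1\}$. Weaker forms of stability that survive without (a) are studied in [10].

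## References

1. S. Klajbor-Goderich, *Nonlinear stability of relative equilibria and isomorphic vector fields*, SIGMA 14 (2018), 021. arXiv:1707.02828.
2. E. Lerman and S. F. Singer, *Stability and persistence of relative equilibria at singular values of the moment map*, Nonlinearity 11 (1998), 1637–1649.
3. E. T. Matsui, *An equivariant Liapunov stability test and the energy–momentum–Casimir method*, arXiv:math/0107086.
4. J. Montaldi, *Persistence and stability of relative equilibria*, Nonlinearity 10 (1997), 449–466.
5. J. Montaldi and T. Tokieda, *Openness of momentum maps and persistence of extremal relative equilibria*, arXiv:math/0201282.
6. J. Montaldi and M. Rodríguez-Olmos, *On the stability of Hamiltonian relative equilibria with non-trivial isotropy*, Nonlinearity 24 (2011). arXiv:1011.1130.
7. J. Montaldi and M. Rodríguez-Olmos, *Hamiltonian relative equilibria with continuous isotropy*, arXiv:1509.04961.
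8. J.-P. Ortega and T. S. Ratiu, *Stability of Hamiltonian relative equilibria*, Nonlinearity 12 (1999), 693–720.
9. G. W. Patrick, *Relative equilibria in Hamiltonian systems: the dynamic interpretation of nonlinear stability on a reduced phase space*, J. Geom. Phys. 9 (1992), 111–119.
10. G. W. Patrick, M. Roberts and C. Wulff, *Stability of Poisson equilibria and Hamiltonian relative equilibria by energy methods*, Arch. Ration. Mech. Anal. 174 (2004), 301–344. arXiv:math/0201239.
11. G. K. Pozharitskii, *On the construction of the Liapunov functions from the integrals of the equations for perturbed motion*, J. Appl. Math. Mech. 22 (1958).
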